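# The threshold for dominated coupling from the past for positive recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

*Abstract.* Connor and Kendall [*Ann. Appl. Probab.* **17** (2007) 781–808] constructed dominated coupling from the past algorithms for *tame* Markov chains and asked whether all positive recurrent chains admit one. We answer this in the negative and locate the threshold. Let $\tau$ be the return time to a small set. Finiteness of the mean of $\tau\exp(c\sqrt{\log\tau\log\log\tau})$ guarantees an algorithm if $c\ge2$. If $c<2$, there is a chain with this moment finite which has no dominating process for any scale function. We also show that the tame chains are exactly those with a polynomial drift condition, which disproves a conjecture of Connor and Kendall.

**1. Introduction.** Coupling from the past (*CFTP*), due to Propp and Wilson [15], produces exact draws from the equilibrium of a Markov chain. In its original form it is available precisely for uniformly ergodic chains [8]. Dominated *CFTP* (*domCFTP*; see [12]) reaches further, by confining the chain beneath a stationary process that can be run backward in time. Kendall [11] proved that it is available for every geometrically ergodic chain.

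Connor and Kendall [3, 4] extended this to *tame* chains by letting the dominating process pause between moves. They showed that the drift condition $PV\le V-cV^\alpha+b\mathbf 1_C$ implies tameness when $\alpha>3/4$. Connor and Fort [2] lowered this to $\alpha>1/2$, which is the best general result we know of. Two problems were left in [3]: whether every positive recurrent chain has a *domCFTP* algorithm, and a conjecture that some chain with polynomial drift is not tame.

This paper settles both. Our main result, Theorem 6, concerns drift conditions $PV\le V-\phi(V)+b\mathbf 1_C$, and the corresponding moments $\mathbb E[\tau_C\phi(\tau_C)]$, where for large $v$

$$\phi(v)=\exp\Big(2\sqrt{\log v\,(\log\log v-\log\log\log v+\kappa)}\Big).$$

With $\kappa=10$, either condition yields a *domCFTP* algorithm. With $\kappa=-20$, there is a chain satisfying both which cannot be dominated on any scale. These functions grow more slowly than every power, so the positive result covers all $\alpha>0$ and goes beyond the tame class.

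Our concern is with existence, under the conventions of [3, 11]. We suppose that one can draw from the iterated transition kernel and from the two components of a small-set splitting, and that stochastic orderings can be realized as couplings. Nothing is claimed about running time.

Section 2 reviews dominating processes and tameness. Section 3 states the main theorem, proves its positive half and identifies the tame chains (Theorem 10). Section 4 proves the negative half. Section 5 contains two examples; the second shows that the obstruction disappears, for every positive recurrent chain, once the state is enlarged to include part of the future.

1.1. *Definitions and notation.* Throughout, $X$ is an aperiodic, positive Harris recurrent chain on a standard Borel space $\mathcal X$, with kernel $P$ and stationary distribution $\pi$. We write

$$\tau_C=\min\{n\ge1:X_n\in C\},\qquad \sigma_C=\min\{n\ge0:X_n\in C\}.$$

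A set $C$ is *small*, of order $m$, if $P^m(x,\cdot)\ge\varepsilon\nu$ on $C$ for some $\varepsilon>0$ and probability measure $\nu$. A *scale function* is a measurable map $\mathcal X\to[1,\infty)$ whose sublevel sets are small [11].

We use two standard facts. A set from which a small set is reached in bounded time with probability bounded below is itself small ([13], Proposition 5.5.4 and Theorem 5.5.7). A nonempty absorbing set has full $\pi$-measure ([13], Proposition 4.2.3). We allow ourselves to restrict $X$ to such a set.

1.2. *Drift conditions and return times.* For $\kappa\in\mathbb R$ and large $s$, put

$$w_\kappa(s)=\log s-\log\log s+\kappa,\qquad \rho_\kappa(s)=\sqrt{s\,w_\kappa(s)}.$$

Differentiation gives

$$2\rho_\kappa\rho_\kappa'=w_\kappa+1-\frac1{\log s},\qquad \rho_\kappa'(s)\sim\frac12\sqrt{\frac{\log s}{s}},\tag{1}$$

and shows that $\rho_\kappa$ is eventually concave. The function $\psi_\kappa(t)=\exp(2\rho_\kappa(\log t))$ is therefore increasing and concave for large $t$. Continuing it to the left along a tangent makes it positive, increasing, concave and differentiable on $[0,\infty)$. Set $\Phi_\kappa(t)=t\psi_\kappa(t)$.

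In the following conditions $C$ is a nonempty small set, $V:\mathcal X\to[1,\infty)$ is bounded on $C$, and the constants are positive and finite.

CONDITION PE. $PV\le V-cV^\alpha+b\mathbf 1_C$, where $\alpha\in(0,1)$.

CONDITION D($\kappa$). $PV\le V-a\psi_\kappa(V)+b\mathbf 1_C$.

CONDITION M($\kappa$). $PV\le V+b\mathbf 1_C$, and $\mathbb E_x[\Phi_\kappa(\sigma_C)]\le KV(x)$ for all $x$.

Under M($\kappa$), Markov's inequality and the first fact above show that $V$ is a scale function.

LEMMA 1. (a) *Condition* D($\kappa$) *implies* M($\kappa$) *with the same $V$ and $C$. It also implies*

$$\sup_{x\in C}\mathbb E_x[\Phi_\kappa(\tau_C)]<\infty.\tag{2}$$

(b) *If* (2) *holds for a nonempty small set $C$, then* M($\kappa$) *holds on a full absorbing set.*

PROOF. (a) Let $\phi=a\psi_\kappa$, $H(v)=\int_1^v dz/\phi(z)$ and $r=\phi\circ H^{-1}$. For concave, nondecreasing, differentiable $\phi$, Proposition 2.2 of [5] states that the drift condition implies

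$$\mathbb E_x\Big[\sum_{k<\tau_C}r(k)\Big]\le V(x)+b\,\frac{r(1)}{r(0)}\mathbf 1_C(x).$$

Put $\theta=\min\{1,\phi(1)\}$. Then $H^{-1}(k)\ge\theta(k+1)$. By concavity, $r(k)\ge a\theta\psi_\kappa(n)(k+1)/n$ for $k<n$. Hence $\sum_{k<n}r(k)\ge a\theta\Phi_\kappa(n)/2$, and both claims follow.

(b) Take $V(x)=1+\mathbb E_x[\Phi_\kappa(\sigma_C)]$. Then $PV(x)=1+\mathbb E_x[\Phi_\kappa(\tau_C-1)]$, which is at most $V(x)$ off $C$ and is bounded on $C$. The set $\{V<\infty\}$ is absorbing and contains $C$. □

The next decomposition is the one used in [3], Theorem 19.

LEMMA 2. *Suppose that $PV\le V+b\mathbf 1_C$ and let $d=\sup_CV$. Then*

$$\mathbb E_x[V(X_n);\sigma_C>n]\le V(x),\qquad \mathbb E_x[V(X_n);\sigma_C\le n]\le d+bn.$$

PROOF. The first bound holds because $V(X_{n\wedge\sigma_C})$ is a supermartingale. For the second, apply the Markov property at $\sigma_C$ and use $P^kV\le V+bk$. □

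**2. Dominating processes and tame chains.** The dominating process of [3] holds a value $Y_n$ for $S_n$ time units and then moves to $Y_{n+1}$. It has to lie above the target chain only at the times when it moves. To prove nonexistence we need a definition that asks as little as possible.

DEFINITION 3. Let $W$ be a scale function. Let $(Y_n,S_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence in $[1,\infty)\times\{1,2,\dots\}$, and let $\mathcal G_n=\sigma(Y_k,S_k:k\le n)$. The sequence is a *dominating process for $X$ based on $W$* if:

(a) $\mathbb E[S_0]<\infty$;

(b) for all $x$ and $u$, almost surely on $\{W(x)\le Y_n\}$,

$$\mathbb P[Y_{n+1}\ge u\mid\mathcal G_n]\ge P^{S_n}(x,\{W\ge u\});$$

(c) $\mathbb P[W(x)\le Y_0]>0$ for some $x$.

Condition (a) says that the paused process has an equilibrium in the time scale of $X$. Condition (b) follows from any coadapted coupling that preserves domination: start the target chain from $x$ at the $n$th move and condition on $\mathcal G_n$. So the definition includes Definition 11 of [3] ($S_n\equiv1$), the subsampled processes of [11] ($S_n$ constant) and the paused processes of Theorem 16 of [3, 4] ($S_n$ a function of $Y_n$). It does not require the Markov property.

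A *domCFTP algorithm based on $W$* simulates such a process backward from equilibrium until the dominated chains are known to coalesce. It then follows the coalesced chain forward and returns a draw from $\pi$.

DEFINITION 4 ([3], Definition 14). The chain $X$ is *tame with respect to $V$* if there are a small set $C'=\{V\le d'\}$ and constants $\lambda>0$, $\delta\in[0,1)$, $\beta\in(0,1)$ and $b'<\infty$ such that $\log\beta<\delta^{-1}\log(1-\delta)$ and

$$P^{F(V(x))}V(x)\le\beta V(x)+b'\mathbf 1_{C'}(x),$$

where $F(z)=\lceil\lambda z^\delta\rceil$ for $z>d'$ and $F(z)=1$ otherwise. A chain that is tame with respect to no scale function is *wild*.

THEOREM 5 ([3], Theorem 15; see also [4]). *A chain that is tame with respect to $V$ has a domCFTP algorithm based on $V$.*

The correction [4] withdraws a lemma used in the original proof. The repaired algorithm needs an additional random subsampling when the order of the relevant small set exceeds the shortest pause. We use neither Theorem 5 nor that lemma, and our construction handles small sets of any order.

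**3. domCFTP beyond the tame class.** Our main result is as follows.

THEOREM 6. (a) *If $X$ satisfies Condition* M(10), *then it has a domCFTP algorithm based on $V$. In particular, there is such an algorithm under* D(10), *and for a suitable $V$ under* (2) *with $\kappa=10$.*

(b) *There is an irreducible aperiodic chain on a countable space which satisfies* D($-20$), *and hence* (2) *with $\kappa=-20$, but has no dominating process based on any scale function.*

COROLLARY 7. *Let $\phi$ be positive and nondecreasing, with $\phi(v)=\exp(c\sqrt{\log v\log\log v})$ for large $v$. Consider the conditions*

$$PV\le V-a\phi(V)+b\mathbf 1_C\qquad\text{and}\qquad\sup_{x\in C}\mathbb E_x[\tau_C\phi(\tau_C)]<\infty,$$

*with $C$ small, $V$ bounded on $C$ and $a>0$. If $c\ge2$, either one implies that $X$ has a domCFTP algorithm. If $c<2$, some chain satisfies both and has no dominating process.*

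PROOF. For large $v$ we have $\phi\ge\psi_{10}$ when $c\ge2$, and $\phi\le\psi_{-20}$ when $c<2$. □

Here is a heuristic for the threshold, in which levels are values of $\log V$. A pause long enough to leave probability only $e^{-k}$ of not having reached $C$ costs a factor $e^k$ in time. The chains that have not reached $C$ are controlled only by Markov's inequality, and this inflates the equilibrium of the dominating process by a factor of about $k$ for every $k$ levels climbed. The drift must pay for both losses. Over $s$ levels their logarithm is about $k+(s/k)\log k$, whose minimum has order $\sqrt{s\log s}$.

3.1. *The domCFTP algorithm.* We shall use integer-valued dominating chains that descend by at most one level at a time. Their equilibrium is given by a finite recursion, so they are easy to reverse. (A simple random walk plays this role in [6].) The weighting of the equilibrium by the pause length comes from [3].

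Let $\Lambda:\mathcal X\to\{h,h+1,\dots\}$ be measurable and let $S(i)\ge1$ be integers. Let $Q$ be a transition matrix on $\{h,h+1,\dots\}$, with tails $G(i,j)=\sum_{l\ge j}Q(i,l)$. Say that a probability measure $\zeta$ on $\mathcal X$ *lies below row $i$* if $\zeta\{\Lambda\ge j\}\le G(i,j)$ for all $j$. We assume the following.

(A1) For $i>h$, we have $G(i,i-1)=1$ and $G(i,i)<1$.

(A2) If $i>h$ and $\Lambda(x)\le i$, then $P^{S(i)}(x,\cdot)$ lies below row $i$.

(A3) On $\{\Lambda=h\}$ we have $P^{S(h)}(x,\cdot)=\varepsilon\nu+(1-\varepsilon)R(x,\cdot)$, where $\varepsilon\in(0,1]$ and both $\nu$ and $R(x,\cdot)$ lie below row $h$.

(A4) Define $\mu$ by

$$\mu(h)=1,\qquad \mu(j)\,(1-G(j,j))=\sum_{h\le i<j}\mu(i)G(i,j)\quad(j>h).\tag{3}$$

Then $\mu(j)S(j)\le Mq(j)$ for a known constant $M$ and a known probability distribution $q$.

By (A1), equation (3) says that $\mu$ and $\mu Q$ give the same mass to each set $[j,\infty)$. So $\mu$ is a finite invariant measure, and $Q$ is positive recurrent on the class of $h$. The reversed kernel $\hat Q(j,i)=\mu(i)Q(i,j)/\mu(j)$ is supported on the finite set $h\le i\le j+1$.

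If $\zeta$ lies below row $i$, then *drawing from $\zeta$ along a step $i\to j$* means the following. Take $U$ uniform on $(G(i,j+1),G(i,j)]$. Let $l$ be the largest level with $\zeta\{\Lambda\ge l\}\ge U$, and draw from $\zeta(\,\cdot\mid\Lambda=l)$. The result always satisfies $\Lambda\le j$. If $j$ is drawn from $Q(i,\cdot)$, then $U$ is uniform on $(0,1]$, so the result has law $\zeta$.

ALGORITHM.

- Draw $Y_0$ with probabilities proportional to $\mu(j)S(j)$, by rejection from $q$.
- Generate $Y_{-1},Y_{-2},\dots$ using $\hat Q$. At each $n<0$ with $Y_n=h$, toss a coin with probability $\varepsilon$ of heads. Stop at the first head, at $n=-T$.
- Draw $X^*_{-T+1}$ from $\nu$ along the step $Y_{-T}\to Y_{-T+1}$.
- For $n=-T+1,\dots,-1$, draw $X^*_{n+1}$ along the step $Y_n\to Y_{n+1}$. Use $P^{S(Y_n)}(X_n^*,\cdot)$ if $Y_n>h$, and $R(X_n^*,\cdot)$ if $Y_n=h$.
- Run $X$ from $X_0^*$ for a number of steps uniform on $\{0,\dots,S(Y_0)-1\}$, and return the final state.

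LEMMA 8. *Under* (A1)–(A4), *the algorithm terminates almost surely and its output has law $\pi$.*

PROOF. Let $(Y_n)_{n\in\mathbb Z}$ be the stationary $Q$-chain, with marginal proportional to $\mu$. Attach to each step an independent coin and independent auxiliary randomness. Almost surely, heads occur at level $h$ arbitrarily far in the past. Define $X^*_n$ for every $n$ by applying the rules above from the most recent such head. Then $(Y_n,X_n^*)$ is stationary and $\Lambda(X^*_n)\le Y_n$.

Condition on $(Y_k)_{k\le n}$ and on the randomness attached to earlier steps. This determines $X_n^*$, while $Y_{n+1}$ has law $Q(Y_n,\cdot)$ and the new coin is independent of it. By (A2) and (A3), the conditional law of $X^*_{n+1}$ is therefore $P^{S(Y_n)}(X_n^*,\cdot)$. Put

$$\pi^*=\mathbb E\Big[\sum_{k=0}^{S(Y_0)-1}P^k(X_0^*,\cdot)\Big].$$

This measure has mass $\mathbb E[S(Y_0)]<\infty$. The sum telescopes to give

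$$\pi^*P-\pi^*=\mathcal L(X_1^*)-\mathcal L(X_0^*)=0,$$

so $\pi^*=\mathbb E[S(Y_0)]\,\pi$.

The algorithm generates the same variables, with their joint law reweighted by $S(Y_0)/\mathbb E[S(Y_0)]$. Hence $T$ is finite and the output has law $\pi^*/\mathbb E[S(Y_0)]=\pi$. □

3.2. *Construction of the dominating process.* In this subsection $\kappa=10$ and we drop it from the notation. Fix an integer $i_0$ beyond which $\rho$ is increasing and concave. For $i\ge i_0$ put

$$u_i=i^{-2}e^{\rho(i)},\qquad n_i=\lceil e^{\,i-\rho(i)}\rceil.$$

LEMMA 9. *Given $K$, $b$ and $d$, for all sufficiently large $j$ we have $u_j\ge12$ and*

$$\frac{Ke^j}{\Phi(n_j)}\le\frac1{u_j},\qquad d+bn_j\le\frac{e^j}{u_j},\qquad \sum_{i_0\le i<j}\min\{e^{j-i},u_i\}\le\frac{u_j}{24}.\tag{4}$$

PROOF. By concavity and (1),

$$\rho(j)-\rho(j-\rho(j))\le\rho(j)\,\rho'(j-\rho(j))\sim\tfrac12\log j.$$

Therefore

$$\log\Phi(n_j)\ge j-\rho(j)+2\rho(j-\rho(j))\ge j+\rho(j)-(1+o(1))\log j,$$

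which gives the first inequality. The second holds because $e^j/u_j=j^2e^{j-\rho(j)}$.

For the third, let $k=\lceil\rho(j)-3\log j\rceil$. The terms with $i>j-k$ sum to at most $e^k\le eu_j/j$. Those with $i\le j/2$ sum to at most $je^{\rho(j/2)}=o(u_j)$. For $j/2<i\le j-k$, concavity gives $u_i\le4u_je^{-(j-i)\rho'(j)}$, so these terms sum to at most

$$4u_j\,\frac{e^{-k\rho'(j)}}{1-e^{-\rho'(j)}}.$$

By (1), $k\rho'(j)\ge\frac12(w(j)+1)-o(1)$. The numerator is thus at most $(e^{-11/2}+o(1))\sqrt{(\log j)/j}$, while the denominator is asymptotic to $\frac12\sqrt{(\log j)/j}$. The whole sum is at most $(8e^{-11/2}+o(1))u_j$, and $8e^{-11/2}<1/24$. □

PROOF OF THEOREM 6(a). Let $d=\sup_CV$. Choose an integer $h\ge\max\{i_0,\log d\}$ such that the conclusions of Lemma 9 hold for all $j>h$. Set

$$\Lambda(x)=\max\{h,\lceil\log V(x)\rceil\}.$$

*Rows above $h$.* For $i>h$, take $S(i)=n_i$ and

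$$G(i,j)=\begin{cases}1,&j<i,\\ 6\min\{1/u_i,\,e^{i-j}\},&j\ge i.\end{cases}$$

Then $G(i,i)\le1/2$, so (A1) holds. Suppose that $V(x)\le e^i$ and $j\ge i$, and write $n=n_i$. As in [11], we obtain stochastic domination from Markov's inequality. We apply it separately to the two parts in Lemma 2, and then use M(10) and (4):

$$\begin{aligned}
\mathbb P_x[V(X_n)>e^{j-1}]&\le\min\{\mathbb P_x[\sigma_C>n],\,e^{i-j+1}\}+(d+bn)e^{1-j}\\
&\le\min\{1/u_i,\,e^{i-j+1}\}+e^{i-j+1}/u_i\\
&\le2e\min\{1/u_i,\,e^{i-j}\}\le G(i,j).
\end{aligned}$$

This is (A2).

*Row $h$.* The set $\{V\le e^h\}$ is small, of some order $m$, and we may take its minorization constant $\varepsilon$ to be at most $1/2$. Let $S(h)=m$ and write $P^m=\varepsilon\nu+(1-\varepsilon)R$ on this set. There $P^mV\le e^h+bm$, so $\nu(V)$ and $RV(x)$ are both at most $(e^h+bm)/\varepsilon$. Condition (A3) therefore holds with

$$G(h,j)=\min\{1,Je^{-j}\}\quad(j>h),\qquad J=e(e^h+bm)/\varepsilon.$$

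The order $m$ affects only this row, so it does not feed back into the choice of $h$.

*Equilibrium.* We claim that $\mu(j)\le4Je^{-j}u_j$ for $j>h$. If this holds for the levels between $h$ and $j$, then (3) and (4) give

$$\begin{aligned}
\mu(j)&\le2\Big(Je^{-j}+24J\sum_{h<i<j}e^{-i}u_i\min\{1/u_i,e^{i-j}\}\Big)\\
&=2Je^{-j}\Big(1+24\sum_{h<i<j}\min\{e^{j-i},u_i\}\Big)\le4Je^{-j}u_j.
\end{aligned}$$

The claim follows by induction. Hence $\mu(j)S(j)\le8J/j^2$ for $j>h$, and (A4) holds with $q(j)=h/(j(j+1))$.

Since $V\le e^\Lambda$, the stationary sequence $(e^{Y_n},S(Y_n))$ is a dominating process based on $V$. Lemma 8 supplies the algorithm. The remaining assertions follow from Lemma 1. □

This dominating process depends on $X$ only through the numbers $K,b,d,m$ and $\varepsilon$.

3.3. *Which chains are tame?* Conjecture 23 of [3] asserts that some chain satisfying Condition PE is wild. The following theorem disproves it.

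THEOREM 10. *Up to restriction to a full absorbing set, the following are equivalent:*

(i) *$X$ satisfies Condition* PE*;*

(ii) *$X$ is tame;*

(iii) *$\sup_{x\in C}\mathbb E_x[\tau_C^p]<\infty$ for some $p>1$ and some nonempty small set $C$.*

*Under* PE, *the chain is tame with respect to $V^\xi$ for every $\xi\in(1-\alpha,1)$.*

PROOF. (i)⇒(ii). Let $W=V^\xi$ and $\delta=(1-\alpha)/\xi<1$. Choose $\beta>0$ with $\log\beta<\delta^{-1}\log(1-\delta)$. Condition PE gives

$$\mathbb E_x[\sigma_C]\le\frac{V(x)^{1-\alpha}}{c(1-\alpha)}$$

([10], Lemma 3.5; [3], Corollary 9). In particular, $W$ is a scale function. With $n=\lceil\lambda W(x)^\delta\rceil=\lceil\lambda V(x)^{1-\alpha}\rceil$, we have $\mathbb P_x[\sigma_C>n]\le(c(1-\alpha)\lambda)^{-1}$. Hölder's inequality and Lemma 2 now yield

$$P^nW(x)\le V(x)^\xi\,\mathbb P_x[\sigma_C>n]^{1-\xi}+(d+bn)^\xi\le\frac{W(x)}{(c(1-\alpha)\lambda)^{1-\xi}}+O(W(x)^{1-\alpha}).$$

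Take $\lambda$ large, and then $d'$ large, so that the right side is at most $\beta W(x)$ when $W(x)>d'$. On $\{W\le d'\}$ the function $PW\le V+b$ is bounded. So $X$ is tame with respect to $W$.

(ii)⇒(iii). This is essentially contained in [2], Theorem 3.2; we include a short proof. Choose $p>1$ with $1/p\ge\delta$. Let $X'$ be the chain with kernel $P^{F(V(x))}(x,\cdot)$, obtained by subsampling $X$, and let $\sigma'$ be its hitting time of $C'$. Then

$$\sigma_{C'}\le(\lambda+1)\sum_{n\ge0}V(X'_n)^{1/p}\mathbf 1_{[\sigma'>n]},\qquad \mathbb E_x[V(X_n');\sigma'>n]\le\beta^nV(x).$$

Minkowski's inequality gives

$$\mathbb E_x[\sigma_{C'}^p]\le KV(x)\tag{5}$$

for a constant $K$. Since $PV$ is bounded on $C'$, statement (iii) follows.

(iii)⇒(i). Take $1<r<p$ and let $f(x)=1+\sum_{n\ge0}\mathbb P_x[\sigma_C>n]^{1/r}$. By Minkowski's inequality,

$$(Pf^r(x))^{1/r}\le1+\sum_{n\ge1}\mathbb P_x[\tau_C>n]^{1/r}.$$

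The right side is bounded on $C$ and equals $f(x)-1$ off $C$. Thus $V=f^r$ satisfies $PV\le(f-1)^r\le V-V^{1-1/r}$ off $C$, and PE holds on the absorbing set $\{f<\infty\}$. □

Consequently Theorem 6(a) applies to every tame chain. If the taming scale $V$ also satisfies $PV\le V+b\mathbf 1_C$ with $C$ a sublevel set, as assumed in Theorem 16 of [3], then (5) shows that M(10) holds for that same $V$.

**4. Positive recurrence does not imply domCFTP.** We now prove Theorem 6(b). Kendall [11], Section 3, showed that states offering a small chance of a large jump, at many different odds, can defeat domination on one given scale without subsampling. We nest such states, and attach delays to them, so that neither a change of scale nor any choice of pauses helps.

4.1. *The cost of dominating a state.* The first step extracts a deterministic inequality from an arbitrary dominating process.

LEMMA 11. *Suppose that $\mathcal X$ is countable and that $X$ has a dominating process based on $W$. Then there are a function $g:\mathcal X\to[0,\infty]$, not identically infinite, and a sublevel set $B$ of $W$ on which $g$ is bounded, such that for all $x$*

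$$g(x)\ge\inf_{n\ge1}\Big\{n+\int_0^\infty\sup_{x':W(x')\le W(x)}P^n(x',\Gamma_u)\,du\Big\},\tag{6}$$

*where $\Gamma_u=\{y\notin B:g(y)>u\}$.*

PROOF. Let $h$ be a median of $Y_0$ and put $B=\{W\le h\}$. Define

$$\eta_n=\min\{k>n:Y_k\le h\},\qquad T_n=S_n+\dots+S_{\eta_n-1},\qquad Z_n=\mathbb E[T_n\mid\mathcal G_n].$$

Let $E_k\in\mathcal G_0$ be the event that $-k$ is the last index $n\le0$ with $Y_n\le h$. By ergodicity these events partition the sample space up to a null set. Stationarity gives Kac's identity

$$\mathbb E[T_0;Y_0\le h]=\sum_{k\ge0}\mathbb E[S_0;E_k]=\mathbb E[S_0]<\infty.$$

On $E_k$ we have $T_0\le T_{-k}$ and $Y_{-k}\le h$. Hence $\mathbb E[Z_0;E_k]<\infty$ for every $k$, and $Z_0$ is almost surely finite.

Let $g(x)$ be the essential infimum of $Z_0$ on $\{Y_0\ge W(x)\}$, taken to be $\infty$ if this event is null. By Definition 3(c), $g$ is finite somewhere. It is bounded on $B$ because $\mathbb P[Y_0\ge h]>0$.

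Next, $Z_0=S_0+\mathbb E[Z_1\mathbf 1_{[Y_1>h]}\mid\mathcal G_0]$. By stationarity and countability, almost surely $Z_1\ge g(y)$ for all $y$ with $W(y)\le Y_1$. Therefore $Z_1\mathbf 1_{[Y_1>h]}>u$ whenever $Y_1$ belongs to the half-line

$$I_u=\bigcup_{y\in\Gamma_u}[W(y),\infty).$$

Definition 3(b) shows that, on $\{Y_0\ge W(x)\}$ and for every $x'$ with $W(x')\le W(x)$,

$$\mathbb P[Y_1\in I_u\mid\mathcal G_0]\ge P^{S_0}(x',\{W\in I_u\})\ge P^{S_0}(x',\Gamma_u).$$

Only countably many instances of (b) are involved, so one null set serves for all $u$ and $x'$. Take the supremum over $x'$ and integrate over $u$. On $\{Y_0\ge W(x)\}$, the variable $Z_0$ is then at least the expression in braces in (6) with $n=S_0$. This proves (6). □

4.2. *The chain.* From now on $\kappa=-20$. The chain consists of a state $0$ and one finite *block* for each integer $A\ge A_0$. Block $A$ has $N=N(A)\ge2$ *stages*. For $1\le r\le j\le N$, put

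$$\ell(j,r)=Aj^2+r,\qquad \gamma(j,r)=A\,\frac{7^j}{j!}\,e^{\ell(j,r)},\qquad \gamma_j=\gamma(j,j).$$

Note that $A\le\gamma(j,r)\le\gamma_j$ and that $\gamma_j$ increases with $j$. The stages have durations

$$L_1=1,\qquad L_j=\lceil2\gamma_{j-1}\rceil\quad(1<j<N),\qquad L_N=\lceil4\gamma_N\rceil.$$

LEMMA 12. *If $A_0$ is large enough, then for each $A\ge A_0$ one can choose $N$ so that*

$$j(j+1)\,L_j\,\psi(e^{Aj^2+j+1})\le e^{Aj^2},\qquad1\le j\le N.\tag{7}$$

PROOF. We have $j(j+1)\le e^j$. For large $A$, (1) gives $2\rho(Aj^2+j+1)\le2\rho(Aj^2)+j$. So it suffices to show that

$$\log L_j+2\rho(Aj^2)+2j\le Aj^2.\tag{8}$$

For $j=1$ this holds when $A$ is large.

For $1<j<N$, we use $L_j\le3\gamma_{j-1}$, $1+\log7<3$ and $\log(j-1)!\ge j\log j-2j$ to obtain

$$\log L_j\le A(j-1)^2-j\log j+5j+\log A.$$

Thus (8) follows from

$$2j\sqrt{Aw}\le A(2j-1)+j\log j-7j-\log A,\qquad w=w_{-20}(Aj^2).\tag{9}$$

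We prove (9) for all $j\ge2$ and large $A$. Let $y=\log(Aj^2)$.

If $y<A/4$, then $w\le y$ and the left side of (9) is at most $Aj$. This is enough, because $A(j-1)\ge7j+\log A$.

If $y\ge A/4$, then $w\le2\log j+\log4-20\le2\log j-18$. Hence

$$2j\sqrt{Aw}\le j(2A+w/2)\le2Aj+j\log j-9j.$$

This is enough too, because now $j\ge e^{A/8}/\sqrt A$ and so $2j\ge A+\log A$.

Finally, fix $A$ and let $N\to\infty$. Then $\log L_N=AN^2-N\log N+O(N)$, whereas $\rho(AN^2)=O(N\sqrt{\log N})$. So (8) holds at $j=N$ once $N$ is large. □

The states of block $A$ are the quadruples $(j,r,s,t)$ with

$$1\le r\le j\le N,\qquad1\le s\le j+1,\qquad1\le t\le L_j.$$

We call $s$ the *type* and $t$ the *clock*. To *enter* $(j,r)$ is to jump to $(j,r,s,L_j)$ with $s$ uniform on $\{1,\dots,j+1\}$. The transitions are as follows.

- From $0$, enter $(1,1)$ in block $A$ with probability $A^{-2}e^{-A}$. Stay at $0$ with the remaining probability, which exceeds $1/2$.
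- If $t>1$, reduce the clock by one.
- From $(j,r,s,1)$ with $j<N$, enter $(j+1,s)$ with probability $e^{\ell(j,r)-\ell(j+1,s)}$, and otherwise jump to $0$.
- From $(N,r,s,1)$, jump to $0$.

This chain is irreducible and aperiodic. Define $V(0)=1$ and

$$V(j,r,s,t)=1+e^{\ell(j,r)}\Big(\frac1{j+1}+\frac{t}{j(j+1)L_j}\Big).$$

On entering $(j,r)$, the value of $V$ is $1+e^{\ell(j,r)}/j$. It follows that $PV(0)<\infty$. It also follows that, at every state of stage $j$,

$$V-PV\ge\frac{e^{\ell(j,r)}}{j(j+1)L_j}\ge\psi(e^{Aj^2+j+1})\ge\psi(V),$$

by (7). So D($-20$) holds with $C=\{0\}$, and the chain is positive recurrent.

4.3. *No scale function works.* Suppose that this chain has a dominating process based on some $W$, and take $g$ and $B$ from Lemma 11. Let $g\le g_0$ on $B$. Since $B$ is small, state $0$ can be reached from each of its points in a bounded number of steps. Hence all clocks in $B$ are at most some $t_0$.

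Fix a block with $A>\max\{g_0,t_0\}$. Call a state $(j,r,s,t)$ *expensive* if $g(j,r,s,t)\ge\gamma(j,r)$. Expensive states lie outside $B$, because $\gamma(j,r)\ge A$.

LEMMA 13. *Suppose that $j<N$, or that $j=N$ and $t\ge L_N/2$. Then, for each $r$, the state $(j,r,s,t)$ is expensive for at least half of the types $s$.*

PROOF. Consider stage $N$ first. We show that $g(N,r,s,t)\ge t-t_0$, by induction on $t$. In (6), any $n\ge t-t_0$ contributes at least $t-t_0$. For smaller $n$, the state $(N,r,s,t-n)$ is outside $B$, so the contribution is at least $n+g(N,r,s,t-n)\ge t-t_0$. When $t\ge L_N/2$, this gives $g\ge2\gamma_N-t_0\ge\gamma_N$, as required.

For $j<N$ we use downward induction on $j$ and, within a stage, upward induction on $t$. Let $\mathcal R$ be the set of types $s$ for which $x_s=(j,r,s,t)$ is not expensive, and suppose that $|\mathcal R|>(j+1)/2$. Apply (6) at the state $x_s$, $s\in\mathcal R$, on which $W$ is largest. This gives an $n\ge1$ with

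$$n+\int_0^\infty\max_{s\in\mathcal R}P^n(x_s,\Gamma_u)\,du<\gamma(j,r).\tag{10}$$

*Case $n<t$.* By induction, at least half of the states $(j,r,s,t-n)$ are expensive. One of them has $s\in\mathcal R$, and it is reached from $x_s$ with probability one. So the integral in (10) is at least $\gamma(j,r)$, a contradiction.

*Case $n\ge t$.* By (10), $n<\gamma_j\le L_{j+1}/2$. Start the chain from $x_s$. With probability $e^{\ell(j,r)-\ell(j+1,s)}$ it enters $(j+1,s)$ at time $t$. It is then still in that stage at time $n$, with a uniform type and with clock $L_{j+1}-(n-t)\ge L_{j+1}/2$. By induction,

$$P^n(x_s,\Gamma_u)\ge\tfrac12e^{\ell(j,r)-\ell(j+1,s)}\qquad\text{for }u<\gamma(j+1,s).$$

The intervals $(e^{-1}\gamma(j+1,s),\gamma(j+1,s))$ are disjoint for distinct $s$. The integral in (10) is therefore at least

$$|\mathcal R|\cdot\frac{1-e^{-1}}2\cdot A\,\frac{7^{j+1}}{(j+1)!}\,e^{\ell(j,r)}\ge\frac{7(1-e^{-1})}4\,\gamma(j,r)>\gamma(j,r).$$

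This again contradicts (10). □

PROOF OF THEOREM 6(b). Apply Lemma 13 at stage $1$ of every sufficiently large block. Since $\gamma(1,1)=7Ae^{A+1}$, we obtain

$$Pg(0)\ge\sum_{A\text{ large}}A^{-2}e^{-A}\cdot\tfrac12\cdot7Ae^{A+1}=\infty.\tag{11}$$

On the other hand, suppose that $g(x)<\infty$. By (6) and the boundedness of $g$ on $B$, there is an $n\ge1$ with $P^ng(x)<\infty$. In particular, $g$ is finite at every state reachable from $x$ in exactly $n$ steps.

Start from a state where $g$ is finite, and apply this repeatedly along a path that goes to $0$ and stays there. We find that $g(0)<\infty$, and hence that $P^ng(0)<\infty$ for some $n\ge1$. But $P^n(0,\cdot)\ge2^{1-n}P(0,\cdot)$, which contradicts (11). So no dominating process exists. □

**5. Examples.** The first example shows that Theorem 6(a) covers strictly more chains than Theorem 5. The second shows which feature of *domCFTP* is responsible for Theorem 6(b).

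5.1. *A wild epoch chain.* Consider the following instance of the epoch chain of [3], Section 4.1. From $0$ the chain jumps to $x\ge1$ with probability proportional to $\exp(-x-x^{2/3})$. It stays at $x$ for a geometric time of mean $e^x$ and then returns to $0$.

Concavity of $\psi_{10}$ gives $\Phi_{10}(\theta t)\le\theta^2\Phi_{10}(t)$ for $\theta\ge1$. Hence $\mathbb E_0[\Phi_{10}(\tau_0)]$ is at most a constant multiple of $\sum_xe^{-x^{2/3}}\psi_{10}(e^x)$, which is finite. Theorem 6(a) therefore applies.

However, the small sets of this chain are finite, and $\sum_x\exp(px-x-x^{2/3})=\infty$ for every $p>1$. So statement (iii) of Theorem 10 fails and the chain is wild.

5.2. *Chains that record the rest of their tour.* A dominating process must handle all states below its current level at once, before their futures are known. If each state carries its future up to the next regeneration, the difficulty vanishes.

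The following observation is close in spirit to the regenerative representations and samplers of [1, 7, 9], and to domination by an infinite-server queue as in [12].

PROPOSITION 14. *For every aperiodic positive Harris recurrent chain $X$, there are a Markov chain $\hat X$ and a measurable map $f$ with the following properties. In equilibrium, $f(\hat X)$ is a stationary $m$-skeleton of $X$ for some $m$. Moreover, $\hat X$ has a domCFTP algorithm without pauses. Applying $f$ to its output gives an exact draw from $\pi$.*

PROOF. Choose a small set $C$ with $\pi(C)>0$ and $P^m(x,\cdot)\ge\varepsilon\nu$ on $C$, where $\nu(C)>0$ ([13], Proposition 5.2.4). Splitting [14] cuts the $m$-skeleton into independent, identically distributed tours. Their length $L$ satisfies $\mathbb E[L]<\infty$ and $\mathbb P[L=1]=\varepsilon\nu(C)>0$, and $\pi$ is the normalized mean occupation measure of a tour.

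Let $\hat X$ be the unfinished part of the current tour, and let $f$ be its first entry. At each step $\hat X$ deletes its first entry, and it draws a new tour if nothing is left. Let $\Lambda$ be the length of the string. This is a scale function for $\hat X$, since $\mathbb P[L=1]>0$.

Take an integer-valued variable $\chi$, stochastically at least $L$, with finite mean and $\mathbb P[\chi=1]>0$. (One may take $L$ itself.) Use the chain $Y_{n+1}=\max\{Y_n-1,\chi_{n+1}\}$, driven by independent copies of $\chi$, with $h=1$ and $S\equiv1$. Its tails are $G(i,j)=\mathbb P[\chi\ge j]$ for $j\ge i$, and $G(i,j)=1$ for $j<i$. Conditions (A1)–(A3) hold for $\hat X$, with coalescence probability one at level $1$. Solving (3) gives

$$\mu(j)=\mathbb P[\chi\ge j]\prod_{i=2}^j\mathbb P[\chi<i]^{-1}\le\mathbb P[\chi\ge j]\,\exp\big(\mathbb E[\chi]/\mathbb P[\chi=1]\big).$$

So (A4) holds with $q(j)=\mathbb P[\chi\ge j]/\mathbb E[\chi]$, and Lemma 8 applies. □

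**6. Conclusions and questions.** Positive recurrence does not ensure that a chain can be dominated through a scale function. Neither does any of the logarithmic drift conditions $\phi(v)\asymp(\log v)^\alpha$, since the chain of Section 4 satisfies all of them. Polynomial drift of every order does suffice, and the boundary lies at $\exp(2\sqrt{\log v\log\log v})$.

Theorem 6 locates this boundary up to the additive constant $\kappa$. We have not optimized the values $10$ and $-20$, and the critical value between them remains undetermined. It would be interesting to know whether that value changes when the dominating process is required to use the drift function $V$ as its scale.

The negative result concerns real-valued dominating processes whose pause lengths are fixed when the pause begins. Proposition 14 escapes it by looking ahead, at the price of knowing the law of the tour length in order to build the coupling. One may ask whether a partially ordered dominating process, built from a drift condition alone, can cross the threshold without looking ahead.

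## References

[1] Asmussen, S., Glynn, P. W. and Thorisson, H. (1992). Stationarity detection in the initial transient problem. *ACM Trans. Model. Comput. Simul.* **2** 130–157.

[2] Connor, S. B. and Fort, G. (2009). State-dependent Foster–Lyapunov criteria for subgeometric convergence of Markov chains. *Stochastic Process. Appl.* **119** 4176–4193.

[3] Connor, S. B. and Kendall, W. S. (2007). Perfect simulation for a class of positive recurrent Markov chains. *Ann. Appl. Probab.* **17** 781–808.

[4] Connor, S. B. and Kendall, W. S. (2007). Correction: Perfect simulation for a class of positive recurrent Markov chains. *Ann. Appl. Probab.* **17** 1808–1810.

[5] Douc, R., Fort, G., Moulines, E. and Soulier, P. (2004). Practical drift conditions for subgeometric rates of convergence. *Ann. Appl. Probab.* **14** 1353–1377.

[6] Fill, J. A. and Huber, M. (2010). Perfect simulation of Vervaat perpetuities. *Electron. J. Probab.* **15** 96–109.

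[7] Flegal, J. M. and Herbei, R. (2012). Exact sampling for intractable probability distributions via a Bernoulli factory. *Electron. J. Stat.* **6** 10–37.

[8] Foss, S. G. and Tweedie, R. L. (1998). Perfect simulation and backward coupling. *Comm. Statist. Stochastic Models* **14** 187–203.

[9] Hobert, J. P. and Robert, C. P. (2004). A mixture representation of $\pi$ with applications in Markov chain Monte Carlo and perfect sampling. *Ann. Appl. Probab.* **14** 1295–1305.

[10] Jarner, S. F. and Roberts, G. O. (2002). Polynomial convergence rates of Markov chains. *Ann. Appl. Probab.* **12** 224–247.

[11] Kendall, W. S. (2004). Geometric ergodicity and perfect simulation. *Electron. Comm. Probab.* **9** 140–151.

[12] Kendall, W. S. and Møller, J. (2000). Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. *Adv. in Appl. Probab.* **32** 844–865.

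[13] Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability.* Springer, London.

[14] Nummelin, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators.* Cambridge Univ. Press.

[15] Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.
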